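\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\br}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{A Direct Approach to the Periodic Homogenization\\
of Green and Neumann Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the asymptotic expansions of Green and Neumann
functions obtained by Kenig, Lin and Shen for elliptic systems with rapidly
oscillating periodic coefficients. One argument covers both boundary
conditions. Starting from the standard uniform bounds, it needs no estimate of
the boundary correctors and no local homogenization estimate. It also improves
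the error for the gradient of the Neumann function from $O(\e^t)$, $t<1$, to
$O(\e\ln(1/\e))$.
\end{abstract}

\section{Introduction}

This paper gives a short proof of the two main theorems of Kenig, Lin and Shen
\cite{KLS14}, which describe the Green and Neumann functions of
\begin{equation}\label{operator}
\cL_\e=-\operatorname{div}\big(A(x/\e)\nabla\big),\qquad \e>0,
\end{equation}
in a bounded domain $\Omega\subset\br^d$. As in that paper, $d\ge3$. The
coefficients $A=(a_{ij}^{\alpha\beta})$, $1\le i,j\le d$,
$1\le\alpha,\beta\le m$, are real, and they are elliptic, periodic and H\"older
continuous:
\begin{align}
&A(y)\xi\cdot\xi\ge\mu|\xi|^2,\quad |A(y)\xi|\le\mu^{-1}|\xi|
&&\text{for }y\in\br^d,\ \xi\in\br^{dm},\label{ellipticity}\\
&A(y+z)=A(y)&&\text{for }y\in\br^d,\ z\in\mathbb{Z}^d,\label{periodicity}\\
&|A(x)-A(y)|\le\tau|x-y|^\lambda&&\text{for }x,y\in\br^d,\label{smoothness}
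\end{align}
where $\mu>0$, $\tau\ge0$ and $0<\lambda\le1$. Repeated indices are summed.

Write $\cL_0=-\operatorname{div}(\widehat A\nabla)$ for the homogenized
operator. For $\e\ge0$, let $\partial/\partial\nu_\e$ be the conormal
derivative of $\cL_\e$, and let $G_\e(x,y)$ and $N_\e(x,y)$ be its $m\times m$
Green and Neumann matrices in $\Omega$. The function $N_\e(\cdot,y)$ has
conormal derivative $-|\partial\Omega|^{-1}I$ and mean zero on
$\partial\Omega$. Put $P_j^\beta(x)=x_je^\beta$, where $e^1,\dots,e^m$ is the
standard basis of $\br^m$. The Dirichlet correctors
$\Phi_{\e,j}^\beta=(\Phi_{\e,j}^{\alpha\beta})$ and the Neumann correctors
$\Psi_{\e,j}^\beta=(\Psi_{\e,j}^{\alpha\beta})$ are the solutions of
$\cL_\e u=0$ in $\Omega$ with
\begin{equation}\label{correctors}
\Phi_{\e,j}^\beta=P_j^\beta,\qquad
\frac{\partial\Psi_{\e,j}^\beta}{\partial\nu_\e}
=\frac{\partial P_j^\beta}{\partial\nu_0}\qquad\text{on }\partial\Omega .
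\end{equation}

In the two theorems below, and in the rest of the paper, $C$ depends only on
$d$, $m$, $\mu$, $\lambda$, $\tau$ and $\Omega$. A subscript indicates any
further dependence.

\begin{thm}\label{theorem-A}
Assume \eqref{ellipticity}--\eqref{smoothness}, and let $x,y$ be distinct
points of a bounded $C^{1,1}$ domain $\Omega$. Then
\begin{equation}\label{G-size}
|G_\e(x,y)-G_0(x,y)|\le\frac{C\e}{|x-y|^{d-1}} .
\end{equation}
If $\Omega$ is $C^{2,\eta}$ for some $\eta\in(0,1)$, then also
\begin{equation}\label{G-gradient}
\Big|\frac{\partial G_\e^{\alpha\beta}}{\partial x_i}(x,y)
-\frac{\partial\Phi_{\e,j}^{\alpha\gamma}}{\partial x_i}(x)\,
\frac{\partial G_0^{\gamma\beta}}{\partial x_j}(x,y)\Big|
\le\frac{C\e\ln[\e^{-1}|x-y|+2]}{|x-y|^d}.
\end{equation}
\end{thm}

\begin{thm}\label{theorem-B}
Assume \eqref{ellipticity}--\eqref{smoothness}, and let $x,y$ be distinct
points of a bounded $C^{1,1}$ domain $\Omega$. Then
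\begin{equation}\label{N-size}
|N_\e(x,y)-N_0(x,y)|\le\frac{C\e\ln[\e^{-1}|x-y|+2]}{|x-y|^{d-1}} .
\end{equation}
If $\Omega$ is $C^{2,\eta}$ for some $\eta\in(0,1)$, then also
\begin{equation}\label{N-gradient}
\Big|\frac{\partial N_\e^{\alpha\beta}}{\partial x_i}(x,y)
-\frac{\partial\Psi_{\e,j}^{\alpha\gamma}}{\partial x_i}(x)\,
\frac{\partial N_0^{\gamma\beta}}{\partial x_j}(x,y)\Big|
\le\frac{C\e\ln[\e^{-1}|x-y|+2]}{|x-y|^d},
\end{equation}
and the left side of \eqref{N-gradient} is at most $C_t\,\e^t|x-y|^{1-d-t}$
for every $t\in(0,1)$.
\end{thm}

\begin{remark}
Theorem \ref{theorem-A} is \cite[Theorem 1.1]{KLS14}. Theorem \ref{theorem-B}
contains \cite[Theorem 1.2]{KLS14}, which bounds the left side of
\eqref{N-gradient} by
\[
C_t\,\e^t\ln[\e^{-1}M+2]\,|x-y|^{1-d-t},\qquad
0<t<1,\quad M=\operatorname{diam}(\Omega).
\]
The endpoint estimate \eqref{N-gradient} appears to be new. It improves the
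convergence rate for gradients in the Neumann problem; see Remark
\ref{remark-rate}.
\end{remark}

\begin{remark}
The Neumann estimates of \cite{KLS14} assume $A^*=A$. It is already known that
the work of Armstrong and Shen \cite{AS} removes this assumption; see
\cite[Section 2]{SZ}. We do not revisit the supplementary results of
\cite{KLS14}, such as the extension of \eqref{G-size} to scalar equations with
measurable coefficients.
\end{remark}

Avellaneda and Lin proved uniform Lipschitz estimates for the Dirichlet problem
in \cite{AL87}. They went on to obtain expansions of the Poisson kernel
\cite{AL89} and of the fundamental solution \cite{AL91}. The uniform estimates
for the Neumann problem are due to Kenig, Lin and Shen \cite{KLS13}. These
uniform estimates are the starting point both of \cite{KLS14} and of the
present paper. The proof in \cite{KLS14} then establishes four local estimates
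for the homogenization error, one for each of
\eqref{G-size}--\eqref{N-gradient}, using the kernels of auxiliary subdomains.
It relies on pointwise boundary layer estimates for $\Phi_\e$ and $\Psi_\e$. In
the Neumann case it also uses the $L^2$ Neumann problem and square function
estimates. That proof is presented in Shen's lecture notes
\cite[Chapter 6]{Shen}, and its scheme has been adapted to non-periodic
coefficients \cite{BJL} and to resolvent and heat kernels \cite{Wang}. For
related expansions with random coefficients, see \cite{MO,BGO,WX}.

Our proof runs as follows. Let $(K_\e,V_\e)$ stand for either $(G_\e,\Phi_\e)$
or $(N_\e,\Psi_\e)$. The resolvent identity reads
\begin{equation}\label{intro-1}
K_\e(x,y)-K_0(x,y)=\int_\Omega\nabla_zK_\e(x,z)
\big[\widehat A-A(z/\e)\big]\nabla_zK_0(z,y)\,dz .
\end{equation}
The function $V_\e-P$ is given by the same integral, with the constant
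$\nabla P$ in place of $\nabla_zK_0$. Subtracting, one finds an exact formula
for the quantity to be estimated:
\begin{equation}\label{intro-2}
\begin{aligned}
&\nabla_xK_\e(x,y)-\nabla V_\e(x)\nabla_xK_0(x,y)\\
&\quad=\int_\Omega\nabla_x\nabla_zK_\e(x,z)\big[\widehat A-A(z/\e)\big]
\big[\nabla_zK_0(z,y)-\nabla_xK_0(x,y)\big]\,dz .
\end{aligned}
\end{equation}
The boundary corrector does not appear on the right. The last bracket vanishes
at $z=x$, so the integral converges absolutely. Within distance $2\e$ of
$\partial\Omega\cup\{x,y\}$ we simply take absolute values, and elsewhere one
integration by parts gains a factor $\e$. This proves both gradient estimates.
The same integration by parts bounds $K_\e-K_0$ on average in each variable,
and a mean value identity turns these averaged bounds into pointwise ones.

Several ingredients are borrowed. The integration by parts is the classical
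computation with periodic correctors, flux correctors and a boundary cut-off
\cite{BLP,JKO}. Subtracting a Taylor polynomial is a familiar device of
Schauder theory, and \cite[Subsection 3.3]{KLS14} applies it to the
Dirichlet-to-Neumann map. The plan of proving the size estimates by duality,
followed by a local bound, is also that of \cite{KLS14}. The simplification has
two sources. One is the use of \eqref{intro-2}. The other is that the local
bound is applied to $K_\e$ and to $K_0$ separately, in different variables, so
that no local estimate for their difference is needed.

Section 2 lists the results we quote and proves three elementary facts.
Section 3 proves the two theorems together.

\section{Preliminaries}

From now on $A$ satisfies \eqref{ellipticity}--\eqref{smoothness} and $\Omega$
is a bounded $C^{1,1}$ domain. We write
$\delta(x)=\operatorname{dist}(x,\partial\Omega)$, $D(x,r)=B(x,r)\cap\Omega$,
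$f^\e(x)=f(x/\e)$ and $A^0=\widehat A$. Set
\[
(K_\e,V_\e,H)=
\begin{cases}
\big(G_\e,\ \Phi_\e,\ H_0^1(\Omega;\br^m)\big)&\text{(Dirichlet case)},\\[2pt]
\big(N_\e,\ \Psi_\e,\ \{u\in H^1(\Omega;\br^m):\int_{\partial\Omega}u=0\}\big)
&\text{(Neumann case)}.
\end{cases}
\]
In either case, for $\e\ge0$ and $F\in C_0^\infty(\Omega;\br^m)$, the function
$u_\e=\int_\Omega K_\e(\cdot,y)F(y)\,dy$ is the element of $H$ satisfying
\begin{equation}\label{weak}
\int_\Omega A^\e\nabla u_\e\cdot\nabla\varphi=\int_\Omega F\cdot\varphi
\qquad\text{for all }\varphi\in H .
\end{equation}
The kernel of the adjoint problem is $K_\e^*(x,y)=K_\e(y,x)^T$, and the
homogenized operator of $\cL_\e^*$ is $\cL_0^*$. In particular, the rows of
$K_\e(x,\cdot)$ solve $\cL_\e^*h=0$ in $\Omega\setminus\{x\}$.

We quote three groups of regularity results. All of them are also taken as known
in \cite{KLS14} (with $A^*=A$ in the Neumann case), and none of them compares
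$\cL_\e$ with $\cL_0$. They apply equally to the adjoint operators.

\medskip
\noindent(a) \emph{Kernel bounds.} For $\e\ge0$, the following derivatives are
continuous off the diagonal and satisfy
\begin{gather}
|\nabla_xK_\e(x,y)|+|\nabla_yK_\e(x,y)|\le\frac{C}{|x-y|^{d-1}},\qquad
|\nabla_x\nabla_yK_\e(x,y)|\le\frac{C}{|x-y|^{d}},\label{kernel}\\
|\nabla_yG_\e(x,y)|\le\frac{C\delta(x)}{|x-y|^{d}}.\label{Poisson}
\end{gather}
See \cite{AL87} for $G_\e$, and \cite[Section 8]{KLS13} for $N_\e$ with
$A^*=A$. For $N_\e$ without symmetry see \cite{AS}, \cite[Section 2]{SZ} and
\cite[Chapter 5]{Shen}.

\medskip
\noindent(b) \emph{Local boundedness.} Let $\e\ge0$, $x\in\Omega$ and
$0<r\le\operatorname{diam}(\Omega)$. Call $u\in H^1(D(x,r);\br^m)$ a
\emph{local solution} for $\cL_\e$ if $\cL_\e u=0$ in $D(x,r)$ and, on
$B(x,r)\cap\partial\Omega$, $u=0$ in the Dirichlet case and
$\partial u/\partial\nu_\e=0$ in the Neumann case. Local solutions satisfy
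\begin{equation}\label{local}
|u(x)|\le\frac{C}{r^d}\int_{D(x,r)}|u| .
\end{equation}
This is part of the uniform interior and boundary H\"older estimates of
\cite{AL87} and \cite[Theorem 3.1]{KLS13}.

\medskip
\noindent(c) \emph{Constant coefficients.} The classical $W^{2,p}$ estimate for
the solution $u_0$ of \eqref{weak} is
\begin{equation}\label{W2p}
\|\nabla^2u_0\|_{L^p(\Omega)}\le C_p\|F\|_{L^p(\Omega)},\qquad1<p<\infty .
\end{equation}
If $\Omega$ is $C^{2,\eta}$, then \eqref{kernel} and the Schauder estimate in
$D(x,|x-y|/2)$ give
\begin{equation}\label{Schauder}
|\nabla_x^2K_0(x,y)|\le C|x-y|^{-d}.
\end{equation}
See \cite{ADN} for the $W^{2,p}$ and Schauder theory.

\medskip
We first make \eqref{intro-1} precise. Regard each $a_{ij}$ as an $m\times m$
matrix. For a field $g=(g_1,\dots,g_d)$ with $\br^m$-valued components, define
\begin{equation}\label{def-R}
R_\e g(x)=\int_\Omega\frac{\partial K_\e}{\partial z_i}(x,z)
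\big[\widehat a_{ij}-a_{ij}(z/\e)\big]g_j(z)\,dz .
\end{equation}
Let $K_\e^\beta=K_\e e^\beta$ denote the columns of $K_\e$.

\begin{prop}\label{prop-identity}
Let $u_\e$ and $u_0$ solve \eqref{weak} with the same $F$. Then
\begin{align}
u_\e-u_0&=R_\e(\nabla u_0)&&\text{in }\Omega,\label{id-u}\\
K_\e^\beta(\cdot,y)-K_0^\beta(\cdot,y)&=R_\e\big(\nabla K_0^\beta(\cdot,y)\big)
&&\text{in }\Omega\setminus\{y\},\label{id-K}\\
V_{\e,j}^\beta-P_j^\beta&=R_\e(\nabla P_j^\beta)+\mathrm{const}
&&\text{in }\Omega.\label{id-V}
\end{align}
\end{prop}

\begin{proof}
Suppose that $g$ is bounded and that $w\in H$ satisfies
\[
\int_\Omega A^\e\nabla w\cdot\nabla\varphi
=\int_\Omega(\widehat A-A^\e)g\cdot\nabla\varphi
\qquad\text{for all }\varphi\in H .
\]
Take $\varphi(z)=\int_\Omega K_\e(x,z)^Tf(x)\,dx$, the solution of the adjoint
problem with source $f\in C_0^\infty(\Omega;\br^m)$. The left side becomes
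$\int w\cdot f$. By \eqref{kernel} and Fubini's theorem, the right side becomes
$\int R_\e g\cdot f$. Hence $w=R_\e g$, which is a continuous function by
\eqref{kernel}.

By \eqref{weak}, this applies to $w=u_\e-u_0$ and $g=\nabla u_0$, and gives
\eqref{id-u}. Next, \eqref{correctors} implies that
$\int A^\e\nabla V_{\e,j}^\beta\cdot\nabla\varphi
=\int\widehat A\nabla P_j^\beta\cdot\nabla\varphi$ for $\varphi\in H$; in the
Dirichlet case both sides are zero. So we may take $g=\nabla P_j^\beta$ and
$w=V_{\e,j}^\beta-P_j^\beta-c$, with the constant $c$ chosen so that $w\in H$.
This gives \eqref{id-V}.

Finally, insert $\nabla u_0(z)=\int\nabla_zK_0(z,y)F(y)\,dy$ in \eqref{id-u}
and use Fubini's theorem. As $F$ is arbitrary, \eqref{id-K} holds at each $x$
for almost every $y$. Both sides are continuous in $y\ne x$ by \eqref{kernel},
so it holds for all $y\ne x$.
\end{proof}

The next lemma supplies the factor $\e$. It involves no boundary condition.

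\begin{lemma}\label{lemma-parts}
Let $Z\subset\Omega$ consist of one or two points, and put
$s(z)=\operatorname{dist}(z,Z)$. Suppose that
$h,g\in H^1_{\rm loc}(\Omega\setminus Z)$, that $\cL_\e^*h=0$ in
$\Omega\setminus Z$, and that $|\nabla h||g|\in L^1(\Omega)$. Then
\begin{equation}\label{parts}
\Big|\int_\Omega(\widehat A-A^\e)g\cdot\nabla h\Big|
\le C\int_{\Omega\cap\{\min(\delta,s)\le2\e\}}|\nabla h||g|
+C\e\int_{\Omega\cap\{s\ge\e\}}|\nabla h||\nabla g| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi_j$ be the usual periodic correctors, viewed as $m\times m$ matrices of
mean zero. By the definitions of $\chi_j$ and $\widehat A$, the periodic
matrices $b_{ij}=\widehat a_{ij}-a_{ij}-a_{ik}\partial_k\chi_j$ have mean zero
and satisfy $\partial_ib_{ij}=0$. Solve $\Delta q_{ij}=b_{ij}$ on the torus and
set $\sigma_{kij}=\partial_kq_{ij}-\partial_iq_{kj}$. Since $\partial_kq_{kj}$
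is harmonic on the torus, it is constant, and therefore
\[
\partial_k\sigma_{kij}=b_{ij},\qquad\sigma_{kij}=-\sigma_{ikj}.
\]
Schauder estimates give $\|\chi\|_{C^1}+\|\sigma\|_{C^1}\le C$.

Let $\psi=(\psi_j)\in H^1$ have compact support in $\Omega\setminus Z$. By the
product rule,
\[
(\widehat a_{ij}-a_{ij}^\e)\psi_j
=a_{ik}^\e\,\partial_k\big(\e\chi_j^\e\psi_j\big)
+\partial_k\big(\e\sigma_{kij}^\e\psi_j\big)
-\e\,(a_{ik}\chi_j+\sigma_{kij})^\e\,\partial_k\psi_j .
\]
Take the scalar product with $\partial_ih$ and integrate. The first term on the
right contributes zero because $\cL_\e^*h=0$. The second contributes zero
because $\sigma_{kij}$ is antisymmetric in $k$ and $i$. Thus
\begin{equation}\label{compact}
\Big|\int_\Omega(\widehat A-A^\e)\psi\cdot\nabla h\Big|
\le C\e\int_\Omega|\nabla h||\nabla\psi| .
\end{equation}
Now let $\theta=\min\{1,(\e^{-1}\min(\delta,s)-1)_+\}$. Then $\theta=0$ where
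$\min(\delta,s)\le\e$, $\theta=1$ where $\min(\delta,s)\ge2\e$, and
$|\nabla\theta|\le\e^{-1}$. Write $g=\theta g+(1-\theta)g$. Apply
\eqref{compact} to $\psi=\theta g$, and bound the contribution of
$(1-\theta)g$ by taking absolute values.
\end{proof}

To evaluate the first term on the right of \eqref{parts} we use the function
\begin{equation}\label{def-omega}
\omega(\kappa)=\int_0^\infty\frac{\min(\kappa,s)}{s(1+s)}\,ds
=\ln(1+\kappa)+\kappa\ln(1+\kappa^{-1}),\qquad\kappa>0 .
\end{equation}
From $\ln(1+\kappa)\le\kappa$ and $\min(\kappa,s)\le\kappa^ts^{1-t}$,
respectively, we get
\begin{equation}\label{omega}
\omega(\kappa)\le3\kappa\ln(\kappa^{-1}+2),\qquad
\omega(\kappa)\le C_t\,\kappa^t\quad(0<t<1).
\end{equation}

\begin{lemma}\label{lemma-layer}
For $x\in\Omega$ let $\Sigma(x)=\{z\in\Omega:\min(\delta(z),|x-z|)\le2\e\}$.
Then, for all $r>0$,
\begin{align}
\int_{\Sigma(x)}\frac{dz}{|x-z|^{d-1}(r+|x-z|)}&\le C\omega(\e/r),
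\label{layer-1}\\
\int_{\Sigma(x)}|\nabla_zG_\e(x,z)|\,dz&\le C\e .\label{layer-2}
\end{align}
\end{lemma}

\begin{proof}
Since $\Omega$ is a bounded Lipschitz domain,
$|\Sigma(x)\cap B(x,s)|\le C\min(\e,s)s^{d-1}$ for all $s>0$. Summing over
dyadic annuli, we obtain for every nonincreasing $\phi\ge0$
\[
\int_{\Sigma(x)}\phi(|x-z|)\,dz\le C\int_0^\infty\phi(s)\min(\e,s)\,s^{d-2}\,ds .
\]
The choice $\phi(s)=s^{1-d}(r+s)^{-1}$ gives \eqref{layer-1}.

In \eqref{layer-2}, the points with $|x-z|\le2\e$ contribute at most $C\e$, by
\eqref{kernel}. At the other points of $\Sigma(x)$ we have
$\delta(x)\le2\e+|x-z|\le2|x-z|$. There \eqref{Poisson} bounds the integrand by
$C\phi(|x-z|)$, where $\phi(s)=\delta(x)(\delta(x)+s)^{-d}$. Since
$\int_0^\infty\phi(s)s^{d-2}\,ds\le C$, these points also contribute at most
$C\e$.
\end{proof}

\section{Asymptotic behavior of Green and Neumann functions}

The two subsections below are independent of each other.

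\subsection{$L^\infty$ estimates}

Here we prove \eqref{G-size} and \eqref{N-size}. Let $E=K_\e-K_0$. Put
$\ell(r)=1$ in the Dirichlet case and $\ell(r)=\ln[\e^{-1}r+2]$ in the Neumann
case. We begin with an averaged bound.

\begin{lemma}\label{lemma-average}
For all $x\in\Omega$ and $r>0$,
\begin{equation}\label{average}
\int_{D(x,r)}\big\{|E(x,y)|+|E(y,x)|\big\}\,dy\le C\e r\,\ell(r).
\end{equation}
\end{lemma}

\begin{proof}
Let $F\in C_0^\infty(D(x,r);\br^m)$ with $|F|\le1$, and let $u_\e$, $u_0$ solve
\eqref{weak}. By \eqref{kernel},
\begin{equation}\label{grad-u0}
|\nabla u_0(z)|\le\frac{Cr^d}{(r+|x-z|)^{d-1}}\le\frac{Cr^2}{r+|x-z|}\le Cr .
\end{equation}
Use \eqref{id-u}, and apply Lemma \ref{lemma-parts} with $Z=\{x\}$,
$g=\nabla u_0$ and $h$ a row of $K_\e(x,\cdot)$. This gives
\[
\Big|\int_\Omega E(x,y)F(y)\,dy\Big|
\le C\int_{\Sigma(x)}|\nabla_zK_\e(x,z)||\nabla u_0(z)|\,dz
+C\e\int_\Omega\frac{|\nabla^2u_0(z)|}{|x-z|^{d-1}}\,dz .
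\]
By \eqref{grad-u0} and Lemma \ref{lemma-layer}, the first term on the right is
at most $C\e r$ in the Dirichlet case, and at most
$Cr^2\omega(\e/r)\le C\e r\,\ell(r)$ in the Neumann case.

For the second term, \eqref{W2p} gives
$\|\nabla^2u_0\|_{L^p(\Omega)}\le C_pr^{d/p}$. Apply H\"older's inequality with
$p=2d$ inside $B(x,r)$ and with $p=3/2$ outside it. On each region the
$L^{p'}$ norm of $|x-\cdot|^{1-d}$ is at most $Cr^{1-d/p}$. So the second term
is at most $C\e r$.

Taking the supremum over $F$ bounds the integral of $|E(x,y)|$. The same result
for $A^*$ bounds the integral of $|E(y,x)|$.
\end{proof}

\begin{thm}\label{theorem-size}
Let $x_0,y_0\in\Omega$ and $r=|x_0-y_0|>0$. Then
$|E(x_0,y_0)|\le C\e r^{1-d}\ell(r)$.
\end{thm}

\begin{proof}
Let $D_1=D(x_0,r/4)$ and $D_2=D(y_0,r/4)$. By \eqref{local}, evaluation at the
center is a linear map of norm at most $Cr^{-d}$ on the local solutions, viewed
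as a subspace of $L^1(D_k;\br^m)$. Apply the Hahn--Banach theorem to each
component of this map. We obtain $m\times m$ matrix functions $\rho_k$ on
$D_k$, with $|\rho_k|\le Cr^{-d}$, such that
\[
u(x_0)=\int_{D_1}\rho_1u,\qquad v(y_0)^T=\int_{D_2}v^T\rho_2
\]
for all local solutions $u$ for $\cL_\e$ in $D_1$ and $v$ for $\cL_0^*$ in
$D_2$. For a bounded continuous matrix function $W$ on $D_1\times D_2$, set
\begin{align*}
SW(y)&=W(x_0,y)-\int_{D_1}\rho_1(x)W(x,y)\,dx,\\
TW(x)&=W(x,y_0)-\int_{D_2}W(x,y)\rho_2(y)\,dy .
\end{align*}
These operations act on different variables and multiply from different sides,
so they commute.

We claim that $TSK_\e=0$ and $STK_0=0$. In the Dirichlet case, the columns of
$G_\e(\cdot,y)$ are local solutions for $\cL_\e$ in $D_1$, and the rows of
$G_0(x,\cdot)$ are local solutions for $\cL_0^*$ in $D_2$. Hence $SG_\e=0$ and
$TG_0=0$. In the Neumann case, the columns of $N_\e(\cdot,y)-N_\e(\cdot,y_0)$
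are local solutions in $D_1$, so $SN_\e$ is constant on $D_2$. In the same way
$TN_0$ is constant on $D_1$. Constants are local solutions in this case, so $S$
and $T$ annihilate them. This proves the claim.

It follows that $STE=0$. Written out, this says
\begin{align*}
E(x_0,y_0)={}&\int_{D_1}\rho_1(x)E(x,y_0)\,dx+\int_{D_2}E(x_0,y)\rho_2(y)\,dy\\
&-\int_{D_1}\int_{D_2}\rho_1(x)E(x,y)\rho_2(y)\,dy\,dx .
\end{align*}
We have $|x-y|<2r$ on $D_1\times D_2$, $|\rho_k|\le Cr^{-d}$ and
$|D_1|\le Cr^d$. By Lemma \ref{lemma-average}, each of the three terms is at
most $C\e r^{1-d}\ell(2r)$. Since $\ell(2r)\le2\ell(r)$, the theorem follows.
\end{proof}

\subsection{Lipschitz estimates}

In view of \eqref{omega}, the next theorem gives \eqref{G-gradient},
\eqref{N-gradient} and the last assertion of Theorem \ref{theorem-B}. It
therefore completes the proof of Theorems \ref{theorem-A} and \ref{theorem-B}.

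\begin{thm}\label{theorem-gradient}
Suppose that $\Omega$ is $C^{2,\eta}$. Let $x,y\in\Omega$ and $r=|x-y|>0$. Then
\begin{equation}\label{gradient}
\Big|\frac{\partial K_\e^{\alpha\beta}}{\partial x_i}(x,y)
-\frac{\partial V_{\e,j}^{\alpha\gamma}}{\partial x_i}(x)\,
\frac{\partial K_0^{\gamma\beta}}{\partial x_j}(x,y)\Big|
\le Cr^{1-d}\,\omega(\e/r).
\end{equation}
\end{thm}

\begin{proof}
Keep $x$, $y$, $i$, $\alpha$, $\beta$ fixed, and define
\[
\xi=(\xi_j^\gamma)=\nabla_xK_0^\beta(x,y),\qquad
g(z)=\nabla_zK_0^\beta(z,y)-\xi .
\]
Since $\xi=\xi_j^\gamma\nabla P_j^\gamma$, the identities \eqref{id-K} and
\eqref{id-V} give
\[
R_\e g=K_\e^\beta(\cdot,y)-K_0^\beta(\cdot,y)
-\xi_j^\gamma\big(V_{\e,j}^\gamma-P_j^\gamma\big)+\mathrm{const}.
\]
At the point $x$, the gradients of $K_0^\beta(\cdot,y)$ and
$\xi_j^\gamma P_j^\gamma$ cancel. The left side of \eqref{gradient} is
therefore $|\partial_i(R_\e g)^\alpha(x)|$.

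The field $g$ satisfies
\begin{equation}\label{bound-g}
|\nabla g(z)|\le\frac{C}{|z-y|^d},\qquad
|g(z)|\le\frac{C|x-z|}{r+|x-z|}\big\{r^{1-d}+|z-y|^{1-d}\big\}.
\end{equation}
The first bound is \eqref{Schauder}. For the second, join $x$ to $z$ by a curve
in $\Omega$ of length at most $L|x-z|$, where $L$ depends only on $\Omega$. If
$|x-z|\le r/(2L)$, the curve stays at distance at least $r/2$ from $y$. As
$g(x)=0$, integrating $\nabla g$ along it gives $|g(z)|\le C|x-z|r^{-d}$. If
$|x-z|>r/(2L)$, the bound follows directly from \eqref{kernel}.

We may now differentiate \eqref{def-R} at $x$ under the integral sign. Indeed,
consider a difference quotient with small step $t$. On $B(x,2|t|)$ we have
$|g|\le C|t|r^{-d}$, so by \eqref{kernel} this ball contributes $O(|t|)$.
Outside the ball, the integrand of the quotient is dominated by
$C|x-z|^{-d}|g(z)|$, which is integrable by \eqref{bound-g}. Thus
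\begin{equation}\label{exact}
\partial_i(R_\e g)^\alpha(x)=\int_\Omega(\widehat A-A^\e)g\cdot\nabla h,
\qquad\text{where }\
h^\gamma(z)=\frac{\partial K_\e^{\alpha\gamma}}{\partial x_i}(x,z).
\end{equation}
This is \eqref{intro-2}. By \eqref{kernel}, $|\nabla h(z)|\le C|x-z|^{-d}$.
Differentiating the weak equation for the rows of $K_\e(x,\cdot)$ in the
parameter $x$ shows that $\cL_\e^*h=0$ in $\Omega\setminus\{x\}$.

We apply Lemma \ref{lemma-parts} with $Z=\{x,y\}$. Then $s=s(z)$ is the smaller
of $|z-x|$ and $|z-y|$. The larger is at least $\max(r/2,s)\ge(r+s)/3$. Hence
\eqref{bound-g} yields
\[
|\nabla h||g|\le\frac{Cr^{1-d}}{s^{d-1}(r+s)},\qquad
|\nabla h||\nabla g|\le\frac{Cr^{1-d}}{s^{d}(r+s)} .
\]
Split $\Omega$ into the part where $s=|z-x|$ and the part where $s=|z-y|$. On
these parts, the set $\{\min(\delta,s)\le2\e\}$ lies in $\Sigma(x)$ and in
$\Sigma(y)$, respectively. By \eqref{layer-1}, the first term on the right of
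\eqref{parts} is at most $Cr^{1-d}\omega(\e/r)$. In polar coordinates about $x$
and about $y$, the second term is at most
\[
Cr^{1-d}\int_\e^\infty\frac{\e\,ds}{s(r+s)}\le Cr^{1-d}\,\omega(\e/r).
\]
Together with \eqref{exact}, this proves \eqref{gradient}.
\end{proof}

\begin{remark}\label{remark-rate}
Let $\Omega$ be $C^{2,\eta}$ and $M=\operatorname{diam}(\Omega)$. Use the first
bound in \eqref{omega} for $r\ge\e$, and the second with $t=1/2$ for $r<\e$.
This gives $\int_0^M\omega(\e/r)\,dr\le C\e\{\ln[\e^{-1}M+2]\}^2$. By
\eqref{gradient} and Young's inequality, the functions
$u_\e=\int_\Omega N_\e(\cdot,y)F(y)\,dy$ therefore satisfy
\[
\Big\|\nabla u_\e-\nabla\Psi_{\e,j}^\beta\,
\frac{\partial u_0^\beta}{\partial x_j}\Big\|_{L^p(\Omega)}
\le C\e\big\{\ln[\e^{-1}M+2]\big\}^2\|F\|_{L^p(\Omega)},
\qquad1\le p\le\infty .
\]
The corresponding rate in \cite[Subsection 4.2]{KLS14} is $O(\e^t)$ for each
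$t<1$.
\end{remark}

\end{document}
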